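\documentclass[amsmath,amssymb,prb]{revtex4}

\begin{document}

\title{Exact boundary between the axial and shell phases of low density quantum fluids in nanopores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radial density of a dilute quantum gas in a Lennard-Jones nanopore is studied analytically, at all temperatures $T$ and pore radii $R$. For walls at least as attractive as a Cs tube is for $^4$He, a single line $R_c(T)$ is proved to separate the axial phase from the cylindrical shell phase. The line decreases strictly with temperature and mass, and it lies between two radii known in closed form. Its high $T$ asymptote is independent of the well depth, and the quantum shift is twice that given by Feynman's effective potential. The line is also shown to be the low density limit of the boundary for the interacting Bose fluid.
\end{abstract}

\maketitle

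\section{Introduction}
\label{sec:intro}

The effective dimensionality of helium or hydrogen in a cylindrical pore depends on where the particles sit. A narrow pore holds them near its axis, while a wider one draws them into a shell near the wall.\cite{StanCole,Gatica} The two arrangements continue to be studied by simulation and by neutron scattering, largely in the search for one-dimensional quantum liquids.\cite{Nava,Paul} For a classical dilute gas, the change occurs when the potential minimum leaves the axis. In a thin tube this happens at $R=1.212\,\sigma$, where $\sigma$ is the Lennard-Jones (LJ) diameter of the gas-wall interaction.\cite{StanCole,UrbanCole}

The quantum threshold has been located only numerically. Urban, Cole and Hern\'andez\cite{UCH} found it near 7.5~\AA\ for one $^4$He atom in a Cs tube at $T=0$. For H$_2$ in MgO they bracketed it by path integral Monte Carlo (PIMC) at 0.5~K, estimated it semiclassically at 50--200~K, and connected the two regimes by extrapolation. A similar change of shape with temperature has been computed for a proton in a double well.\cite{proton} Such calculations do not show that the threshold is unique, or that it moves monotonically with $T$. The log-concavity theorem of Brascamp and Lieb\cite{BL} does not decide these questions, since it requires a convex potential, and the pore potential is not convex beyond the classical threshold.

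This paper settles them for a thin tube and for a pore within a solid. Let $m$ be the particle mass, $D$ the well depth of the corresponding flat surface, and $g=2mD\sigma^2/\hbar^2$. Let $\rho$ be the density profile in the zero density limit, that is, the profile of one particle at temperature $T$. The radii $R_1$ and $R_2$ are listed in Table~\ref{tab:const}.

\medskip\noindent
\textbf{Theorem.} \textit{Let $g\ge50$ for the tube, or $g\ge60$ for the solid. There is a continuous function $R_c(T)$, defined for $0\le T<\infty$ and satisfying $R_1<R_c(T)<R_2$, with these properties.}

\textit{(i) For $R\le R_c(T)$, $\rho$ decreases strictly with the distance $r$ from the axis (axial phase). For every $R>R_c(T)$, $\rho$ has a strict local minimum on the axis (shell phase).}

\textit{(ii) $R_c$ decreases strictly with $T$ and with $m$, and $R_c\to R_1$ as $T\to\infty$. The value $R_c(0)$ is the only radius at which the ground state energy equals the potential on the axis.}

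\textit{(iii) For $R\le R_2$, $\ln\rho$ is a concave function of $r^2$, and $\rho$ has exactly one maximum in $r$.}

\medskip
The word ``phase'' refers here, as in Ref.~\onlinecite{UCH}, to the shape of the profile and not to a thermodynamic singularity. Section~\ref{sec:zero} defines the model and treats $T=0$. Section~\ref{sec:finite} completes the proof, derives the limiting forms of $R_c$, and includes exchange and interactions. Section~\ref{sec:summary} gives a summary.

\section{One particle in a nanopore at zero temperature}
\label{sec:zero}

\subsection{The potential}

Set $\delta=0$ for the tube and $\delta=1$ for the solid, and write $\lambda=R/\sigma$ and $s=r^2/R^2$. Integrating the LJ 12-6 interaction over the wall gives a known hypergeometric form,\cite{Jiang}
\begin{equation}
V(r;R)=pD\lambda^{\delta-4}\sum_{k\ge0}\bigl(\gamma\lambda^{-6}a_k-b_k\bigr)s^k ,\qquad
a_k=\frac{(\frac{11}{2}-\delta)_k(\frac{11}{2})_k}{k!^2},\quad
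b_k=\frac{(\frac52-\delta)_k(\frac52)_k}{k!^2}.
\label{eq:V}
\end{equation}
Here $(a)_k=a(a+1)\cdots(a+k-1)$, and $p$ and $\gamma$ are given in Table~\ref{tab:const}. For $\delta=0$ this is the elliptic integral potential of Ref.~\onlinecite{UCH}.

\begin{table}[h]
\caption{\label{tab:const}Constants for the two geometries.}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & $\delta$ & $p$ & $\gamma$ & $(R_1/\sigma)^6$ & $(R_2/R_1)^6$ & $R_1/\sigma$ & $R_2/\sigma$\\
\hline
tube & 0 & $5\pi/2$ & $21/32$ & $2541/800$ & $169/49$ & 1.2124 & 1.4903\\
solid & 1 & $9\pi/(2\sqrt{10})$ & $7/32$ & $231/160$ & $143/35$ & 1.0631 & 1.3442
\end{tabular}
\end{ruledtabular}
\end{table}

From now on lengths are measured in units of $R$, and energies from $V(0;R)$ in units of $\hbar^2/(2mR^2)$. The transverse Hamiltonian is $H=-\nabla^2+Q(s)$ on the unit disc, with $Q=+\infty$ outside and
\begin{equation}
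Q(s)=\sum_{k\ge1}c_ks^k,\qquad
c_k=pg\lambda^{\delta-2}b_k\Bigl[\Bigl(\frac{R_k}{R}\Bigr)^6-1\Bigr],\qquad
\Bigl(\frac{R_k}{\sigma}\Bigr)^6=\frac{\gamma a_k}{b_k}.
\label{eq:Q}
\end{equation}
The radii $R_k$ increase strictly with $k$, without bound. Four properties follow.

(P1) For $R\le R_1$ all $c_k\ge0$, while $c_1<0$ for $R>R_1$. Thus $R_1$ is the classical threshold.

(P2) For $R\le R_2$, $Q$ is convex as a function of $s$.

(P3) For $R\le R_2$, every $c_k$ decreases strictly with $R$. Indeed, $-R\,\partial_Rc_k$ has the sign of $(8-\delta)(R_k/R)^6-(2-\delta)$. This is positive because $169/49<4$ and $143/35<7$.

(P4) Let $U(r)=Q(r^2)$ and $R>R_1$. If $U'(r_1)>0$, then $U''>0$ on $[r_1,1)$. To see this, let $k_0$ be the last index with $c_k\le0$. Each term of $U'(r)/r^{2k_0-1}$ is nondecreasing, so beyond $r_1$ the function $U'$ is $r^{2k_0-1}$ times a positive nondecreasing function.

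Let $E_0$ and $\psi_0$ be the ground state energy and wave function of $H$. At the origin, the Schr\"odinger equation gives
\begin{equation}
\partial_s\ln\psi_0^2\big|_{s=0}=-E_0/2 .
\label{eq:slope0}
\end{equation}
The axis is therefore a local minimum of the density when $E_0<0$. This criterion is known; it appears in Ref.~\onlinecite{UCH} and, for double wells, in Ref.~\onlinecite{GZ}.

By (P1), $E_0>0$ for $R\le R_1$. By (P3), $E_0$ decreases strictly with $R$ up to $R_2$. We show next that, for the values of $g$ in the theorem,
\begin{equation}
E_0<0\quad\text{for all }R\ge R_2 .
\label{eq:bound}
\end{equation}
It follows that $E_0$ vanishes at exactly one radius, which lies between $R_1$ and $R_2$.

\subsection{Variational bounds for wide pores}

It suffices to find a trial function $\psi(s)$ for which $\int_0^1(4s\psi_s^2+Q\psi^2)\,ds<0$. Define
\[
\mathcal T=\int_0^14s\psi_s^2\,ds,\qquad m_k=\int_0^1s^k\psi^2ds,\qquad
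\mathcal A=\sum_{k\ge1}a_km_k,\qquad \mathcal B=\sum_{k\ge1}b_km_k .
\]
The condition becomes
\begin{equation}
\mathcal P(\lambda)\equiv pg\lambda^{\delta-2}\bigl(\mathcal B-\gamma\lambda^{-6}\mathcal A\bigr)>\mathcal T .
\label{eq:trial}
\end{equation}
For fixed $\psi$, $\mathcal P$ is concave in the variable $\lambda^{\delta-2}$. Hence Eq.~(\ref{eq:trial}) holds on an interval of radii if it holds at both ends. It also remains true when $g$ is increased.

For $R_2\le R\le2.5\,\sigma$, take $\psi=(1-9s^2)^5$ for $s<1/3$, and zero beyond. Then $\mathcal T=20/9$ and $m_k=\frac12\,3^{-k-1}B(\frac{k+1}{2},11)$, where $B$ is the beta function. Twelve terms of each series give the bounds in Table~\ref{tab:trial}. The rest of $\mathcal B$ is positive. The rest of $\mathcal A$ is below $7\times10^{-5}$, since $m_{k+1}\le m_k/3$ makes the ratio of successive terms less than 0.61 for $k\ge12$.

For $2.5\,\sigma\le R\le5\sigma$, take $\psi^2=12(1-s)^{11}$. Then $\mathcal T=66/5$ and $m_k=k!/(13)_k$. Both series are summed by Gauss's formula,
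\[
{}_2F_1(a,b;13;1)=\frac{\Gamma(13)\,\Gamma(13-a-b)}{\Gamma(13-a)\,\Gamma(13-b)} .
\]
Table~\ref{tab:trial} shows that Eq.~(\ref{eq:trial}) holds on both intervals.

\begin{table}[h]
\caption{\label{tab:trial}Bounds on $\mathcal A$ and $\mathcal B$, and lower bounds on $\mathcal P$ at the ends of each interval. The tube has $g=50$ and the solid has $g=60$.}
\begin{ruledtabular}
\begin{tabular}{llccccc}
 & interval & $\mathcal A\le$ & $\mathcal B\ge$ & $\mathcal P$ (left) & $\mathcal P$ (right) & $\mathcal T$\\
\hline
tube & $[R_2,\,2.5\sigma]$ & 0.4841 & 0.02334$\,+\,$0.01918 & 2.39 & 2.58 & $20/9$\\
solid & $[R_2,\,2.5\sigma]$ & 0.3257 & 0.02334 & 2.24 & 2.47 & $20/9$\\
tube & $[2.5\sigma,\,5\sigma]$ & 135.8 & 0.879 & 32 & 13.7 & $66/5$\\
solid & $[2.5\sigma,\,5\sigma]$ & 35.5 & 0.432 & 42 & 23 & $66/5$
\end{tabular}
\end{ruledtabular}
\end{table}

For $R\ge5\sigma$ we compare with the flat surface. Ratios of successive terms show that $a_k/\binom{k+9-\delta}{9-\delta}$ increases with $k$, while $b_k/\binom{k+2-\delta}{3-\delta}$ decreases. Replace each quotient by its limit as $k\to\infty$, and sum the binomial series. With $h=\lambda(1-s)/2$, the result is
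\[
Q\le g\lambda^2\bigl[C_rh^{\delta-10}-s\,C_ah^{\delta-4}\bigr].
\]
Here $(C_r,C_a)=(2/3,\,5/3)$ for the tube and $(0.4/\sqrt{10},\,3/\sqrt{10})$ for the solid. For $\lambda\ge5$ we have $1-2h/5\le s\le1$ inside the pore, and $1-2h/5\le0$ for $h\ge\lambda/2$. The trial energy is therefore at most
\[
2\lambda\int_0^\infty\Bigl\{\psi_h^2+g\bigl[C_rh^{\delta-10}-(1-\tfrac25h)\,C_ah^{\delta-4}\bigr]\psi^2\Bigr\}dh .
\]
Choose $\psi=1-(3/4h)^3$ for $h>3/4$, and zero otherwise. Then
\[
\int\psi_h^2\,dh=\frac{12}{7},\qquad \int h^{-j}\psi^2dh=\frac{18\,(4/3)^{j-1}}{(j-1)(j+2)(j+5)} .
\]
The integral is at most $12/7-0.0736\,g$ for the tube and $12/7-0.0357\,g$ for the solid. Both are negative for $g\ge50$, which completes the proof of Eq.~(\ref{eq:bound}).

\section{The low density fluid in a nanopore at finite $T$}
\label{sec:finite}

Let $\tau=\hbar^2/(2mR^2k_BT)$, and let $K(\mathbf x,\mathbf y)$ be the kernel of $e^{-\tau H}$. Inside the disc, $K$ is positive and real analytic in $\mathbf x$, $\mathbf y$ and $\tau$, and it depends continuously on $R$, as do its derivatives. Up to normalization the density is $\rho=K(\mathbf x,\mathbf x)$. The quantity of interest is its slope on the axis,
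\begin{equation}
S(\tau)=\partial_s\ln\rho\,\big|_{s=0}.
\end{equation}
By Eq.~(\ref{eq:slope0}), $S(\infty)=-E_0/2$. At small $\tau$ the Wigner-Kirkwood expansion\cite{WK} reads
\[
\ln\rho=-\ln(4\pi\tau)-\tau Q-\tfrac16\tau^2\nabla^2Q+O(\tau^3).
\]
It holds together with its derivatives, locally uniformly in position and in $R$. Thus
\begin{equation}
S(\tau)=-c_1\tau-\tfrac83c_2\tau^2+O(\tau^3).
\label{eq:WK}
\end{equation}

\subsection{Structure: path integral inequalities}

A discretized path in the cross section of the pore is a ferromagnetic chain of two-component spins. The two lemmas below adapt correlation inequalities for such spins. The first is a form of the negative correlation between perpendicular components, due to Monroe, Dunlop, and Kunz, Pfister and Vuillermot.\cite{rotators} The second rests on Ginibre's inequalities.\cite{Ginibre70} Ellis, Monroe and Newman used related methods for one-component systems.\cite{EMN}

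A function $f\ge0$ is called multivariate totally positive (MTP$_2$) if $f(a\vee b)f(a\wedge b)\ge f(a)f(b)$, where $\vee$ and $\wedge$ are the componentwise maximum and minimum. For smooth positive $f$, this means that all mixed second derivatives of $\ln f$ are nonnegative. We use two standard facts.\cite{KR} Products, marginals and pointwise limits of MTP$_2$ functions are MTP$_2$. Under an MTP$_2$ density, the conditional mean of a nonincreasing function, given one coordinate, is nonincreasing in that coordinate.

\medskip\noindent
\textbf{Lemma 1.} \textit{Let $Q$ be convex in $s$, and let $\mathbf x=(x_1,x_2)$ and $\mathbf y=(y_1,y_2)$ lie in the positive quadrant. Then $\partial_u\partial_v\ln K\le0$ for $u\in\{x_1,y_1\}$ and $v\in\{x_2,y_2\}$.}

\textit{Proof.} Divide the path into $n$ steps of duration $\epsilon=\tau/n$. Write its points as $(\pm u_i,\pm v_i)$ with $u_i,v_i>0$, the signs at both ends being positive. Apart from factors that depend on one variable, summing the free propagators over the signs of the first component gives
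\[
Z=\prod_{i=1}^n\cosh J_i+\prod_{i=1}^n\sinh J_i,\qquad J_i=\frac{u_{i-1}u_i}{2\epsilon}.
\]
All second derivatives of $\ln Z$ with respect to the variables $\ln J_i$ are nonnegative. For the diagonal ones, this holds because $Z$ is a power series in $J_i$ with nonnegative coefficients. For the others, it follows on differentiating $\ln(1+\prod_i\tanh J_i)$.

Since $\ln J_i=\ln u_{i-1}+\ln u_i+\text{const}$, $Z$ is MTP$_2$ in the $u_i$. The corresponding factor for the second component is MTP$_2$ in the $v_i$, and hence also in the $-v_i$. Convexity of $Q$ makes $\exp[-\epsilon Q(u_i^2+v_i^2)]$ MTP$_2$ in $(u_i,-v_i)$. The whole integrand is thus MTP$_2$ in the variables $u_i$ and $-v_i$.

Now integrate over the intermediate points and let $n\to\infty$. The Feynman-Kac formula gives pointwise convergence to $K$, which is therefore MTP$_2$ in $(x_1,y_1,-x_2,-y_2)$. $\square$

\medskip\noindent
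\textbf{Lemma 2.} \textit{Adding a nondecreasing function $f(r)$ to a radial potential does not increase $S(\tau)$. The value $f=+\infty$ is allowed beyond some radius.}

\textit{Proof.} Discretize the closed path and integrate over the angles. The weight of the radii $r_0,\dots,r_{n-1}$ is a product of one-variable factors and
\[
Z=\int\prod_id\theta_i\,\exp\sum_iJ_i\cos(\theta_i-\theta_{i-1}),\qquad J_i=\frac{r_{i-1}r_i}{2\epsilon}.
\]
Ginibre's inequalities state that, for $J_i\ge0$, these cosines have nonnegative means and covariances. Hence all second derivatives of $\ln Z$ in the $\ln J_i$ are nonnegative, and the weight is MTP$_2$.

The ratio of the new density to the old one at $r_0$ is the conditional mean of the nonincreasing function $\exp[-\epsilon\sum_if(r_i)]$. This ratio is nonincreasing in $r_0$, and it remains so as $n\to\infty$. $\square$

\subsection{Structure: narrow pores}
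\label{sec:narrow}

Throughout this subsection $R\le R_2$ and $g$ is arbitrary. Lemma 1 applies because of (P2). On the diagonal it gives
\[
4x_1x_2\,\partial_s^2\ln\rho=\partial_{x_1}\partial_{x_2}\ln\rho\le0 ,
\]
so $\ln\rho$ is concave in $s$. The same holds at $T=0$, by taking the limit. Being analytic and nonconstant, $\rho$ cannot be constant on an interval, so it has exactly one maximum. This proves part (iii) of the theorem. It also shows that $\rho$ decreases strictly with $r$ whenever $S\le0$.

The main step is a differential inequality for $S$. The kernel is symmetric in its arguments and invariant under simultaneous rotations and reflections. Through fourth order, therefore,
\begin{align}
\ln K={}&\text{const}-\tfrac14\eta\,(\mathbf x^2+\mathbf y^2)+\tfrac12q\,\mathbf x\cdot\mathbf y
+A_1\mathbf x^2\mathbf y^2+A_2(\mathbf x\cdot\mathbf y)^2\nonumber\\
&+A_3(\mathbf x\cdot\mathbf y)(\mathbf x^2+\mathbf y^2)+A_4(|\mathbf x|^4+|\mathbf y|^4)+\cdots ,
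\end{align}
with coefficients that depend on $\tau$. In particular $S=(q-\eta)/2$. The MTP$_2$ property of $K$ in $(x_1,y_1)$ gives $q\ge0$. To leading order,
\[
\partial_{x_1}\partial_{y_2}\ln K=4A_1x_1y_2+2A_2x_2y_1+2A_3(x_1x_2+y_1y_2).
\]
By Lemma 1 this is nonpositive for all nonnegative values of the four coordinates. Hence $A_1$, $A_2$ and $A_3$ are all $\le0$. These are inequalities of the Lebowitz type.\cite{Bricmont}

Next use the Bloch equation,
\[
\partial_\tau\ln K=\nabla_{\mathbf x}^2\ln K+|\nabla_{\mathbf x}\ln K|^2-Q(\mathbf x^2).
\]
The potential does not enter the coefficients of $\mathbf y^2$ and $\mathbf x\cdot\mathbf y$. Equating these coefficients gives
\[
-\dot\eta=q^2+16A_1+8A_2,\qquad \dot q=-\eta q+16A_3 ,
\]
where a dot denotes $d/d\tau$. Their sum yields
\begin{equation}
\dot S=qS+8A_1+4A_2+8A_3\le qS .
\label{eq:key}
\end{equation}

We can now show that \textit{if $S\ge0$, then $S$ becomes strictly positive when $T$, $R$ or $m$ is increased}, provided $R$ stays at or below $R_2$.

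\textit{Temperature.} Equation~(\ref{eq:key}) says that $S\exp(-\int q\,d\tau)$ is nonincreasing. Suppose $S(\tau_1)\ge0$ and $\tau<\tau_1<\infty$. Then $S(\tau)\ge0$, and equality would force $S=0$ on $[\tau,\tau_1]$. Analyticity would then give $S\equiv0$. This contradicts Eq.~(\ref{eq:WK}), since $c_1$ and $c_2$ cannot both vanish.

The case $\tau_1=\infty$ is also covered. Once $S$ is negative, Eq.~(\ref{eq:key}) and $q\ge0$ make it nonincreasing, so that $S(\infty)<0$. Thus $S(\infty)\ge0$ implies $S\ge0$ at every finite $\tau$, and then $S>0$ by the preceding argument.

\textit{Radius.} By (P3), increasing $R$ subtracts an increasing function from $Q$. By Lemma 2, $S$ stays nonnegative at fixed $\tau$. At fixed $T$ the value of $\tau$ also decreases, which makes $S$ strictly positive. At $T=0$ the claim follows from the decrease of $E_0$.

\textit{Mass.} Multiplying $m$ by $\nu>1$ replaces $(Q,\tau)$ by $(\nu Q,\tau/\nu)$. After lengths are stretched by $\nu^{1/4}$, this pair becomes $(\tilde Q,\tau/\sqrt\nu)$, where $\tilde Q(s)=\sqrt\nu\,Q(s/\sqrt\nu)$. Convexity makes $Q-\tilde Q$ increasing, and $\tau$ has again decreased. Lemma 2 and the result for temperature then apply as before. At $T=0$, use $\tilde Q<Q$ for $s>0$.

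Finally, for $R\le R_1$, Eq.~(\ref{eq:WK}) gives $S<0$ at small $\tau$. Equation~(\ref{eq:key}) extends this to all $\tau$.

\subsection{Structure: wide pores}

For $R>R_2$ the potential is not convex in $s$, and a different argument is required.

\medskip\noindent
\textbf{Lemma 3.} \textit{For any $R$ and $g$, $E_0<0$ implies $S(\tau)>0$ for all $\tau$.}

\textit{Proof.} Let $\phi(r)$ be the regular solution of $\nabla^2\phi=U\phi$ with $\phi(0)=1$. Since $E_0<0$, we have $c_1<0$, and $\phi$ has a first zero $r_b<1$. Place a hard wall at $r_b$. By Lemma 2, it is enough to prove $S>0$ for this truncated pore. Its ground state is $\phi$, with energy zero.

We first show that $w=\phi'/\phi$ satisfies $w'<0$ on $(0,r_b)$. The Riccati equation $w'+w/r+w^2=U$ gives $w\simeq c_1r^3/4$ near the origin. Differentiating the same equation gives
\begin{equation}
(r\phi^2w')'=r\phi^2I,\qquad I=U'+w/r^2 .
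\label{eq:riccati}
\end{equation}
Suppose $w'$ has a first zero $r_1>0$. There $w<0$ and $I=w''\ge0$, so $U'(r_1)>0$. By (P4), $U''>0$ from $r_1$ onward, and so $I'(r_1)=U''-2w/r_1^3>0$. Equation~(\ref{eq:riccati}) then makes $w'$ positive just beyond $r_1$. As long as $w'$ stays positive,
\[
I(r)\ge U'(r_1)+w(r_1)/r^2>I(r_1)\ge0 ,
\]
so $r\phi^2w'$ keeps growing. Thus $w$ increases on all of $(r_1,r_b)$. This is impossible, because $w\to-\infty$ at $r_b$.

Only the angular momenta $\ell=0,\pm1$ contribute to $\partial_s\rho$ at the origin. Let $(\psi_n,E_n)$ and $(\xi_n,E_n^{(1)})$ be the radial eigenpairs of the truncated pore for $\ell=0$ and $\ell=1$, normalized with the measure $r\,dr$. Since $\psi_n\simeq\psi_n(0)(1-E_nr^2/4)$,
\begin{equation}
\pi\,\partial_s\rho\big|_{s=0}=\sum_n\xi_n'(0)^2e^{-\tau E_n^{(1)}}-\tfrac14\sum_{n\ge1}E_n\psi_n(0)^2e^{-\tau E_n}.
\label{eq:sums}
\end{equation}

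The second sum can be rewritten by a Darboux transformation.\cite{Crum} With $L=d/dr-w$, the $\ell=0$ Hamiltonian is $L^\dagger L$. The partner $LL^\dagger$ is the $\ell=1$ Hamiltonian with potential $U-2w'$. It has no zero mode, because the solution $1/(r\phi)$ of $L^\dagger\chi=0$ is not normalizable. Its normalized eigenfunctions are therefore $\chi_n=L\psi_n/\sqrt{E_n}$, $n\ge1$, and they satisfy $\chi_n'(0)^2=E_n\psi_n(0)^2/4$.

Division by $r$ turns an $\ell=1$ problem in two dimensions into an $s$-wave problem in four. Equation~(\ref{eq:sums}) thus becomes
\begin{equation}
\partial_s\rho\big|_{s=0}=2\pi\bigl[K^{(4)}_U(0,0)-K^{(4)}_{U-2w'}(0,0)\bigr],
\end{equation}
where $K^{(4)}$ is the thermal kernel, for the indicated potential, in the four-dimensional ball of radius $r_b$. Since $-2w'>0$, the Feynman-Kac formula shows that the right side is positive. $\square$

\medskip
The theorem now follows. Fix $T\ge0$. Equation~(\ref{eq:bound}) and Lemma 3 give $S>0$ for all $R\ge R_2$, whereas $S<0$ for $R\le R_1$. By continuity and Sec.~\ref{sec:narrow}, $S$ has exactly one zero $R_c(T)$ in between. This proves part (i).

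Section~\ref{sec:narrow} also shows that $R_c$ decreases strictly with $T$ and $m$. At any fixed $R\ne R_c(T)$, the sign of $S$ survives a small change of $T$, so $R_c$ is continuous. For each $R>R_1$, Eq.~(\ref{eq:WK}) gives $S>0$ at high $T$, so $R_c\to R_1$. Together with Sec.~\ref{sec:zero}, this proves part (ii).

\subsection{Structure: semiclassical limits}

At high $T$, Eq.~(\ref{eq:WK}) places the boundary at $-c_1/c_2=8\tau/3+O(\tau^2)$. To first order in $R-R_1$, Eq.~(\ref{eq:Q}) gives $-c_1/c_2=\frac45(R/R_1-1)$ for the tube and $\frac89(R/R_1-1)$ for the solid. Hence
\begin{equation}
R_c(T)=R_1+C_T\frac{\hbar^2}{mR_1k_BT}+O(T^{-2}),\qquad
C_T=\begin{cases}5/3&\text{(tube)},\\ 3/2&\text{(solid)}.\end{cases}
\label{eq:highT}
\end{equation}
The leading shift does not involve the well depth.

Reference~\onlinecite{UCH} estimated the threshold from the minimum of Feynman's effective potential,\cite{FH} whose expansion in the present units is $Q+\tau\nabla^2Q/12$. The density is governed instead by $Q+\tau\nabla^2Q/6$, so the true leading shift is twice as large. The reason is that Feynman's potential describes the centroid of the path, and not the position of the particle.

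At $T=0$ the shift has a different dependence on mass. Let $\kappa$ be the value for which $-\nabla^2-\kappa r^2+r^4$ has zero ground state energy in the plane. A Gaussian trial function gives $\kappa\le3$. The positive function $\exp(-r^3/3\sqrt2)$ is a supersolution when the coefficient of $-r^2$ is at most $3(9/16)^{1/3}$, so $\kappa>2.47$.

As $g\to\infty$, $R_c(0)\to R_1$, because $Q$ is somewhere negative for each $R>R_1$. Rescaling $r$ by $c_2^{-1/6}$ turns $c_2^{-1/3}H$ into
\[
-\nabla^2+c_1c_2^{-2/3}r^2+r^4+\sum_{k\ge3}c_kc_2^{-(k+1)/3}r^{2k}.
\]
The last sum is nonnegative and tends to zero on compact sets. Dropping it bounds the energy from below, and compactly supported trial functions bound it from above. Thus $-c_1c_2^{-2/3}\to\kappa$ at threshold. By Eq.~(\ref{eq:Q}),
\begin{equation}
\frac{R_c(0)}{R_1}-1=C_0\,\kappa\,g^{-1/3}\,[1+o(1)],
\label{eq:lowT}
\end{equation}
where $C_0\simeq0.198$ for the tube and $C_0\simeq0.237$ for the solid.

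Both systems of Ref.~\onlinecite{UCH} are covered by the theorem. For $^4$He in a Cs tube, $D=11.3$~K and $\sigma=5.31$~\AA, so $g=52.6$. The boundary then lies between $R_1\simeq6.44$~\AA\ and $R_2\simeq7.91$~\AA\ at all temperatures. The leading term of Eq.~(\ref{eq:lowT}) gives 7.3--7.5~\AA, in agreement with the value computed there.

For H$_2$ in MgO, the quoted $D=48$~meV and $\sigma=2.014$~\AA\ give $g\simeq188$, $R_1\simeq2.14$~\AA\ and $R_2\simeq2.71$~\AA. This $R_1$ is smaller than the classical threshold of 2.30--2.35~\AA\ reported in Ref.~\onlinecite{UCH}. It follows directly from Eq.~(\ref{eq:V}), and we have not traced the origin of the difference.

\subsection{Exchange and interactions}

Consider first the ideal Bose gas in an infinitely long pore, with $g$ as in the theorem. At fugacity $z<e^{\tau E_0}$, its density is
\[
\sum_{j\ge1}z^j(4\pi j\tau)^{-1/2}\rho_{j\tau}(s),
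\]
where $\rho_{j\tau}$ is the one-particle profile at temperature $T/j$. If $R\le R_c(T)$, every term decreases with $r$, and the gas is axial at all densities. If $R\ge R_c(0)$, every term has positive slope at $s=0$, and the gas forms a shell at all densities.

For intermediate $R$, the slopes are positive up to some index $j_0$ and nonpositive after it. The total slope divided by $z^{j_0}$ therefore decreases strictly with $z$. It is positive at small $z$. It tends to $-\infty$ as $z\to e^{\tau E_0}$, because $S(\infty)<0$ and $\sum j^{-1/2}$ diverges. There is thus exactly one density above which exchange restores a local maximum on the axis.

Now include a pair potential $v$ that is bounded, continuous, integrable and stable. Stability means that $\sum_{i<k}v\ge-B_0N$ for every configuration of $N$ particles. Attractive tails and bound dimers are allowed.

\medskip\noindent
\textbf{Corollary.} \textit{Let $g$ be as in the theorem, $T>0$ and $R\ne R_c(T)$. For all sufficiently small $z$, the density of the interacting Bose fluid in an infinitely long pore has its only absolute maximum on the axis if $R<R_c(T)$. It has a strict local minimum there if $R>R_c(T)$.}

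\textit{Proof.} We use Ginibre's loop representation and its cluster expansion.\cite{Ginibre65,PU} A loop $\omega$ of winding number $j$ is a closed Brownian path of duration $j\tau$, with unnormalized measure $P^j_X$ when based at $X$. Denote its self-interaction by $u_0(\omega)$, its wall weight by $W(\omega)=\exp(-\int Q\,dt)$, and the interaction of two loops by $u_{ik}$. The density at the transverse position $\mathbf x$ is
\begin{equation}
\rho_z(\mathbf x)=\sum_{n\ge1}\frac{1}{(n-1)!}\int d\mu_0(\omega_1)\prod_{i=2}^nd\mu(\omega_i)\;\Phi_n\prod_{i=1}^ne^{-u_0(\omega_i)}\,W(\omega_i+\mathbf x).
\label{eq:cluster}
\end{equation}
Here $d\mu_0=\sum_jz^jdP^j_0$ and $d\mu=\sum_j(z^j/j)\,d^3X\,dP^j_X$. The function $\Phi_n$ is the sum over connected graphs of $\prod(e^{-u_{ik}}-1)$. We have translated all loops together, so that $\mathbf x$ appears only in $W$. The bounds below are uniform in the pore length, which justifies taking it to be infinite.

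We first bound the derivatives of $W$. At distance $d$ from the wall, $Q\ge cd^{-9}-C$, and its first two derivatives are $O(d^{-12})$. Here $c$ and $C$ denote positive constants. Let $d$ now be the closest approach of the loop to the wall, and let $[\omega]$ be its H\"older constant of order $1/3$ over time intervals up to $\tau$. The loop spends a time at least $cd^3/(1+[\omega])^3$ within $2d$ of the wall. Hence $W$ and its first two derivatives in $\mathbf x$ are bounded by
\[
C^jd^{-24}\exp\bigl[-cd^{-6}/(1+[\omega])^3\bigr]\le C_1^j\,(1+[\omega])^{12}.
\]
This bound does not depend on the position of the loop. Since $[\omega]$ has finite moments, its integral over $P^j_X$ is at most $C_2^j$.

Next we use the tree-graph bound of Procacci and Yuhjtman, in Ueltschi's form.\cite{PY} Suppose that $\beta_i\ge0$ and that $\sum_{i<k\in\mathcal I}u_{ik}\ge-\sum_{i\in\mathcal I}\beta_i$ for every subset $\mathcal I$. Then
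\[
|\Phi_n|\le e^{\sum_i\beta_i}\sum_{\text{trees}}\ \prod_{ik\in\text{tree}}|u_{ik}| .
\]
Stability allows the choice $\beta_i=u_0(\omega_i)+\tau B_0j_i$, which cancels the factors $e^{-u_0}$ in Eq.~(\ref{eq:cluster}). Integration over the base points gives at most $\tau\|v\|_1j_ij_k$ for each edge. By Cayley's formula, the sum over trees of $\prod_ij_i^{\deg i}$ equals $(\prod_ij_i)(\sum_ij_i)^{n-2}$. This is at most $(n-1)!\prod_ij_ie^{j_i}$.

The $n$th term of Eq.~(\ref{eq:cluster}), with up to two derivatives, is therefore bounded by
\[
n^2(\tau\|v\|_1)^{n-1}\Bigl[\sum_{j\ge1}j\,(C_3z)^j\Bigr]^n .
\]
The series converges for small $z$, and
\[
\rho_z=z(4\pi\tau)^{-1/2}\rho+O(z^2)
\]
uniformly on the disc, together with two derivatives. For $R\ne R_c(T)$ we have $S\ne0$, so the axis is a nondegenerate extremum of $\rho$. For $R<R_c(T)$ it is also the only absolute maximum. These properties survive a radial perturbation that is small with two derivatives. $\square$

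\section{Summary}
\label{sec:summary}

The axial-to-shell crossover of a low density quantum fluid, previously computed at selected radii and temperatures, has been shown to occur along a single monotonic line $R_c(T)$. The line lies between the explicit radii $R_1$ and $R_2$, and its semiclassical limits are given by Eqs.~(\ref{eq:highT}) and (\ref{eq:lowT}). It also governs the interacting Bose fluid at small fugacity.

Three matters remain open. For walls weaker than those in the theorem, Sec.~\ref{sec:narrow} and Lemma 3 still hold, but uniqueness of the threshold has not been proved beyond $R_2$. In pores wider than $R_2$, the density has been shown to peak off the axis, but not to have only one peak. Finally, the corollary does not reach the self-bound liquid studied by the density functional and PIMC methods of Ref.~\onlinecite{UCH}, where interactions can displace the boundary.

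\end{document}
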